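\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\m}[1]{\mathcal{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\co}{\langle}
\newcommand{\cf}{\rangle}
\newcommand{\vtr}{\vartriangleright}
\newcommand{\vtl}{\vartriangleleft}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\pp}{{+}{+}}
\newcommand{\mm}{{-}{-}}

\title{Beyond context bounds for concurrent programs\\ with dynamic creation of threads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Atig, Bouajjani and Qadeer proved that state reachability is decidable for recursive programs that create threads dynamically, provided that each thread is interrupted a bounded number of times. We determine how far this hypothesis can be weakened. To each thread we associate a graph that links two of its contexts when a call made in the first returns in the second. We consider all restrictions on this graph that are preserved by deleting edges and by merging consecutive contexts. For each of them, reachability is EXPSPACE-complete, 2EXPSPACE-complete, TOWER-complete or undecidable, and two families of stars determine which case holds. In particular, for decidability it suffices to bound the number of contexts in which a thread returns from a call made in an earlier context. We also lower the complexity of stratified context-bounded reachability for recursive threads from NEXPTIME to NP, which is optimal.
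\end{abstract}

\section*{Introduction}

Reachability is undecidable for two recursive threads that share a finite memory \cite{Ram00}. Context-bounded analysis \cite{QR05} recovers decidability by exploring only computations with few context switches. Atig, Bouajjani and Qadeer \cite{ABQ11} adapted it to programs that create threads, by bounding the switches of each thread separately. Their main theorem is an exponential reduction from pushdown threads to finite-state threads. It places the $k$-bounded reachability problem in 2EXPSPACE. It also places in NEXPTIME the stratified variant, where threads are scheduled in the order of their switch numbers. The first bound was later shown to be optimal \cite{BMTZ20}, so only its hypothesis can be improved.

That hypothesis charges a thread for every interruption, whether or not the thread uses its stack to carry information across it. A thread that polls a flag in a loop exceeds any fixed bound. So does a thread that collects an arbitrary number of requests on its stack, one per context, and then handles them all at once. We ask which uses of the stack across interruptions really have to be bounded.

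We define the \emph{profile} of a thread as the graph whose vertices are its successive contexts, with an edge from $i$ to $j>i$ when a call made in context $i$ returns in context $j$. A \emph{policy} is a set of profiles closed under deleting an edge and under merging two consecutive vertices. Thus a policy that admits a behavior also admits those with fewer interruptions or fewer calls across interruptions. A bound on the number of contexts is one example. The reachability problem for a policy considers the computations in which every thread has an admitted profile.

Our main result gives the complexity of this problem for every policy. Two families of profiles matter. In a \emph{fan-in}, calls made in many contexts return in a single one. In a \emph{fan-out}, calls made in a single context return in many. We prove that reachability is decidable if and only if the policy excludes some fan-out. In that case the problem is TOWER-complete if the policy contains all fan-ins. If it also excludes some fan-in, the problem is 2EXPSPACE-complete, except for policies without edges, where it is EXPSPACE-complete.

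Hence the 2EXPSPACE bound of \cite{ABQ11} holds with no bound on the number of context switches, for instance when every call that returns does so within $k$ contexts of its thread. Decidability holds even if we bound only the number of contexts of each thread that return from a call of an earlier context. The mirror restriction, which bounds the number of contexts that make such calls, is undecidable already for the bound $1$.

The asymmetry comes from thread creation. In a fan-in, the stack accumulates the right to create threads later, and losing part of this right is harmless. We therefore replace the stack by a bounded number of vectors that are increased and eventually released. The resulting threads still have infinitely many states, and our lower bound shows that no elementary reduction to finite-state threads exists. We bound the length of shortest runs directly. In a fan-out, on the other hand, a thread can create $m$ threads and later insist that $m$ threads be consumed. This yields a test for zero.

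Finally, we show that the stratified problem for pushdown threads is NP-complete, even when the bound is part of the input in unary. Recursion therefore does not raise the complexity of this problem. The proof uses no downward closure, which answers a question of \cite{ABQ11} in the stratified case.

\paragraph{Related work}
Baumann, Majumdar, Thinniyam and Zetzsche proved 2EXPSPACE-hardness with one context switch per thread \cite{BMTZ20}. They also proved 3EXPSPACE-completeness for Boolean programs with a bound written in binary \cite{BMTZ22}. Without context switches the problem is EXPSPACE-complete \cite{GM12}. Aiswarya et al.\ \cite{ABSSZ25} extended the 2EXPSPACE bound from pushdown threads to threads of bounded special treewidth. All these results bound the number of interruptions of each thread. We know of no earlier improvement of the NEXPTIME bound for the stratified problem.

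For a fixed number of threads, unboundedly many switches are allowed by scope bounds \cite{LNP20}, budgets \cite{AARS12} and phase bounds \cite{LMP07}. The last of these also treats calls and returns asymmetrically.

Several of our tools come from earlier work. From \cite{ABQ11} we take the observation that created threads may be forgotten. Tokens that carry vectors of future threads are the ``balloons'' of \cite{BMTZ21}. A balloon is filled in one step, whereas our vectors grow over unboundedly many contexts. Our order on profiles is the interval minor order \cite{Fox13}. The TOWER upper bound adapts the induction of Rackoff \cite{Rac78}. The matching lower bound follows the method of building large counters from smaller ones \cite{Lip76}, used for nets with data in \cite{LNORW08}. Parikh images were used to obtain NP bounds in \cite{ABQ11} for finite-state threads and in \cite{EG11} for pattern-based verification.

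\section{Preliminary definitions and notations}

\subsection{Integers and vectors}
We write $[i,j]$ for $\{i,\dots,j\}$ and $\N_\omega$ for $\N\cup\{\omega\}$. Here $\omega$ exceeds every integer and is unchanged by addition and by decrement. Vectors are added and compared componentwise. For a vector $\bx$ over $\N_\omega$ and $K\in\N$, the vector $\bx\wedge K$ is obtained by replacing every entry larger than $K$ by $K$.

Let $\tow(0)=2$ and $\tow(h+1)=2^{\tow(h)}$. The class TOWER consists of the problems decidable in time $\tow(e(n))$ for an elementary function $e$ \cite{Sch16}. Hardness refers to elementary reductions for TOWER, and to polynomial reductions for the other classes.

\subsection{Context-free languages}
The Parikh image of a word over an alphabet $A$ is the vector of $\N^A$ that counts its letters. We write $\mathit{Parikh}(L)$ for the set of Parikh images of the words of $L$. Pushdown automata can be converted into context-free grammars in polynomial time.

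\begin{thm}[\cite{VSS05}]\label{thm:parikh}
From a context-free grammar for $L$ one can compute in polynomial time an existential Presburger formula defining $\mathit{Parikh}(L)$. Satisfiability of such formulas is in NP.
\end{thm}

A finite set $B\subseteq\N_\omega^A$ \emph{represents} a set $Y\subseteq\N^A$ if:
\begin{itemize}
\item[(R1)] for every $\by\in Y$ there is $\bx\in B$ with $\by\le\bx$, and
\item[(R2)] for every $\bx\in B$ and $K\in\N$ there is $\by\in Y$ with $\bx\wedge K\le\by$.
\end{itemize}
The next lemma is a commutative form of the usual downward closure construction.

\begin{lem}\label{lem:rep}
From a context-free grammar for $L$ one can compute in exponential time a set that represents $\mathit{Parikh}(L)$ and whose finite entries are at most exponential.
\end{lem}

\begin{proof}
Treat the empty word separately, and put the grammar in Chomsky normal form, with $\nu$ nonterminals. Let $\by^\omega$ be $\by$ with all entries larger than $2^\nu$ replaced by $\omega$, and let $B=\{\by^\omega\mid\by\in\mathit{Parikh}(L)\}$. Since $(\bx+\by)^\omega=(\bx^\omega+\by^\omega)^\omega$, the corresponding sets for all nonterminals can be computed as a least fixed point over $(2^\nu+2)^{|A|}$ vectors. Property (R1) is clear.

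For (R2), suppose that a word of $L$ has more than $2^\nu$ occurrences of $a$. Descend its derivation tree, always into a child that yields the most $a$'s. This path has more than $\nu$ nodes whose two children both yield an $a$, and two of these nodes carry the same nonterminal. Repeating the part of the tree between them increases the number of $a$'s and decreases no other count. Do this in turn for each letter with more than $2^\nu$ occurrences.
\end{proof}

\subsection{Vector addition systems with states}
A VASS has $s$ control states and $d$ counters over $\N$. A transition changes the control state and adds a vector of $\{-1,0,1\}^d$, provided that no counter becomes negative.

\begin{thm}[\cite{Rac78}]\label{thm:rackoff}
If a control state is reachable from a configuration of a VASS, then it is reachable by a run of length at most $2^{2^{(s+d)^2}}$, whatever the counter values of that configuration. Control state reachability is in EXPSPACE.
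\end{thm}

Rackoff's induction gives the length bound $r_d$, where $r_0=s$ and $r_i=s\,r_{i-1}^{\,i}+r_{i-1}$. The form stated above follows from $r_d\le(2s)^{(d+1)!}$.

\section{Dynamic networks of concurrent pushdown systems}

\subsection{Syntax}
\begin{defi}[\cite{ABQ11}]
A dynamic network of concurrent pushdown systems (DCPS) $\m M=(Q,\Gamma,\Delta,q_0,\gamma_0)$ has finite sets $Q$ of global states and $\Gamma$ of stack symbols, an initial state $q_0$, an initial symbol $\gamma_0$, and a finite set $\Delta$ of rules of three kinds:
\[
\co q,\gamma\cf\to\co q',u\cf\vtr\alpha,\qquad
\co q,\gamma\cf\mapsto\co q',u\cf,\qquad
q\mapsto q'\vtl\gamma .
\]
Here $q,q'\in Q$, $\gamma\in\Gamma$, $\alpha\in\Gamma\cup\{\epsilon\}$, and $u\in\Gamma^*$ has length at most $2$.
\end{defi}

\subsection{Semantics}
A configuration consists of a global state and finitely many threads, each with a stack whose top is written on the left. At most one thread is active, and the others are pending. Initially the state is $q_0$ and there is one thread, which is pending with stack $\gamma_0$. Each rule changes the state from $q$ to $q'$.
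\begin{itemize}
\item A rule of the first kind replaces the top symbol $\gamma$ of the active thread by $u$. If $\alpha\ne\epsilon$, it also creates a pending thread with stack $\alpha$.
\item A rule of the second kind (an \emph{interruption}) replaces the top symbol $\gamma$ of the active thread by $u$ and makes this thread pending.
\item A rule of the third kind (a \emph{resumption}) applies when no thread is active. It activates a pending thread with top symbol $\gamma$.
\end{itemize}
A \emph{computation} is a finite sequence of steps from the initial configuration to a configuration with no active thread. It splits into \emph{contexts}. Each context belongs to one thread and runs from a resumption to the next interruption.

\subsection{Profiles and policies}
A step with $|u|=2$ is a \emph{call}, and a step with $u=\epsilon$ is a \emph{return}. The calls and returns of a thread are matched like parentheses. Some calls may be unmatched, and so is a return that empties the stack.

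\begin{defi}[Profiles]
A \emph{profile} is a graph on a vertex set $[1,m]$, $m\ge1$, whose edges are pairs $(i,j)$ with $i<j$, and which has no two edges $(i,j)$, $(i',j')$ with $i<i'<j<j'$. Consider a thread with $m\ge1$ contexts in a computation. Its profile has vertex set $[1,m]$, and has the edge $(i,j)$, $i<j$, if a call in its $i$-th context is matched by a return in its $j$-th context.
\end{defi}

\begin{defi}[Policies]
A \emph{minor} of a profile is obtained by repeatedly deleting an edge or merging two consecutive vertices, discarding loops and duplicate edges. A \emph{policy} is a nonempty set of profiles closed under minors.
\end{defi}

The \emph{fan-in} $\op{In}_m$ and the \emph{fan-out} $\op{Out}_m$ both have vertex set $[1,m+1]$. The edges of $\op{In}_m$ are $(i,m+1)$ for $i\in[1,m]$. The edges of $\op{Out}_m$ are $(1,j)$ for $j\in[2,m+1]$. Each fan is a minor of the larger fans of the same kind.

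The following sets are policies, for every $k$:
\begin{itemize}
\item $\op{Ctx}_k$: there are at most $k+1$ vertices.
\item $\op{Scope}_k$: every edge $(i,j)$ satisfies $j-i\le k$.
\item $\op{Width}_k$: for every $t$, at most $k$ edges $(i,j)$ satisfy $i\le t<j$.
\item $\op{Ret}_k$: at most $k$ vertices are right ends of edges.
\item $\op{Call}_k$: at most $k$ vertices are left ends of edges.
\end{itemize}
Only the first bounds the number of context switches.

\subsection{Reachability problems}
\begin{defi}[Reachability under a policy]
Let $\m C$ be a policy. A \emph{$\m C$-computation} is a computation in which every thread that is activated has its profile in $\m C$. The problem SR$[\m C]$ asks, given a DCPS and a set $F\subseteq Q$, whether some $\m C$-computation ends in a state of $F$.
\end{defi}

The problems of \cite{ABQ11} are defined through \emph{switch numbers}. The first context of the initial thread has number $0$. Every other context has a \emph{parent}: the previous context of the same thread if there is one, and otherwise the context that created the thread. Its number is that of its parent plus one.

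\begin{defi}[Bounded and stratified reachability]
A computation is \emph{$k$-bounded} if all its switch numbers are at most $k$. It is \emph{$k$-stratified} if, in addition, they never decrease from one context to the next. The problems BSR$[k]$ and SSR$[k]$ ask whether a $k$-bounded, respectively $k$-stratified, computation ends in $F$.
\end{defi}

The problem BSR$[k]$ reduces to SR$[\op{Ctx}_k]$ (Lemma~\ref{lem:count}). The complexity of the latter is known; see \cite[Section~2]{BMTZ21} for the statement in a syntax with interruption and resumption rules.

\begin{thm}[\cite{GM12,ABQ11,BMTZ20}]\label{thm:known}
SR$[\op{Ctx}_0]$ is EXPSPACE-complete. For every $k\ge1$, SR$[\op{Ctx}_k]$ is 2EXPSPACE-complete.
\end{thm}

Our main theorem covers all policies.

\begin{thm}\label{thm:main}
Let $\m C$ be a policy. The problem SR$[\m C]$ is:
\begin{enumerate}
\item EXPSPACE-complete if no profile of $\m C$ has an edge;
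\item 2EXPSPACE-complete if some profile of $\m C$ has an edge, and $\m C$ excludes some fan-in and some fan-out;
\item TOWER-complete if $\m C$ contains all fan-ins and excludes some fan-out;
\item undecidable if $\m C$ contains all fan-outs.
\end{enumerate}
\end{thm}

For $k\ge1$, the policies $\op{Ctx}_k$, $\op{Scope}_k$ and $\op{Width}_k$ fall under case~2, $\op{Ret}_k$ under case~3, and $\op{Call}_k$ under case~4. The theorem combines Theorems~\ref{thm:upper} and~\ref{thm:lower} below.

\subsection{The automaton of a thread}\label{sec:thread}
Call a DCPS \emph{normalized} if no thread can empty its stack. To normalize a DCPS, mark the bottom symbol of every stack, using a second copy of $\Gamma$. A rule that would pop a marked symbol now rewrites it into a new symbol that has no rules. This preserves global states, profiles and switch numbers.

A thread of a normalized DCPS is described by a pushdown automaton that keeps the top symbol in its control state and the rest of the stack on its pushdown. The control states are the symbols $\gamma\in\Gamma$, used while the thread is pending, and the elements of $P=Q\times\Gamma\times\{\op{run},\op{out}\}$. There are three kinds of transitions.
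\begin{itemize}
\item A rule $q\mapsto q'\vtl\gamma$ gives an \emph{entry at $q$}, from $\gamma$ to $(q',\gamma,\op{run})$.
\item A rule $\co q,\gamma\cf\to\co q',u\cf\vtr\alpha$ gives \emph{inner} transitions labelled $\alpha$, from $(q,\gamma,\op{run})$ to $(q',\gamma',\op{run})$. If $u=\gamma'$, the pushdown is unchanged. If $u=\gamma'\gamma''$, the transition pushes $\gamma''$. If $u=\epsilon$, there is one transition for each $\gamma'$, and it pops $\gamma'$. An interruption gives inner transitions in the same way, with label $\epsilon$ and target $(q',\gamma',\op{out})$.
\item There is an \emph{exit at $q$} from each $(q,\gamma,\op{out})$ to $\gamma$.
\end{itemize}
Calls and returns become pushes and pops. A context consists of an entry, a path of inner transitions, and an exit.

An inner path \emph{pushes} $w$ if it can be executed from the empty pushdown and ends with pushdown $w$. It \emph{pops} $w$ if it can be executed from pushdown $w$ and ends with the empty pushdown. In both cases it can also be executed above any other content. Its \emph{yield} is the vector of $\N^\Gamma$ that counts its labels, that is, the threads it creates.

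\section{Upper bounds for the SR$[\m C]$ problem}

\begin{thm}\label{thm:upper}
Let $\m C$ be a policy that excludes some fan-out. Then SR$[\m C]$ is in TOWER. It is in 2EXPSPACE if $\m C$ also excludes some fan-in, and in EXPSPACE if no profile of $\m C$ has an edge.
\end{thm}

Fix a normalized DCPS $\m M$ of size $n$, a set $F\subseteq Q$, and $b\ge1$ with $\op{Out}_{b+1}\notin\m C$. If $\m C$ excludes some fan-in, choose $b$ such that $\op{In}_{b+1}\notin\m C$ as well.

We first show that a finite automaton can check membership in $\m C$. We then replace $\m M$ by a system $\m S$ that has vectors in place of call stacks (Lemma~\ref{lem:sim}). The three bounds are Propositions~\ref{prop:2exp}, \ref{prop:tower} and~\ref{prop:exp}.

\subsection{From the policy $\m C$ to a finite automaton}
For a profile $G$ and a vertex $t$, let $J_t$ be the set of right ends $j$ of the edges $(i,j)$ with $i\le t<j$.

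\begin{lem}\label{lem:fans}
If $G\in\m C$, then $|J_t|\le b$ for all $t$. If moreover $\op{In}_{b+1}\notin\m C$, then at most $b$ edges of $G$ end in any one vertex.
\end{lem}

\begin{proof}
Suppose $|J_t|>b$. Merge $[1,t]$ into one vertex. Split the other vertices into $b+1$ intervals that each meet $J_t$, and merge each interval. Deleting surplus edges gives $\op{Out}_{b+1}$. If $b+1$ edges end in $j$, merge the vertices from $j$ on, and split $[1,j-1]$ in the same way to obtain $\op{In}_{b+1}$.
\end{proof}

\begin{lem}\label{lem:obstructions}
There is a finite set $\m O$ of profiles such that a profile belongs to $\m C$ if and only if it has no minor in $\m O$.
\end{lem}

\begin{proof}
Consider well-parenthesized words made of parentheses and a separator $\#$. Such a word defines a profile. Its vertices are the blocks between separators, and two different blocks are joined if they contain a matching pair of parentheses. Every profile arises in this way: in the block of $t$, write a closing parenthesis for each edge ending in $t$, then an opening one for each edge starting in $t$. Deleting a separator or a matching pair produces a minor.

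These words are finite ordered forests over two labels. By Kruskal's tree theorem \cite{Kru60}, every infinite sequence of them contains a word that is obtained from a later one by such deletions. Hence there is no infinite set of profiles that are pairwise incomparable under minors. Take for $\m O$ the minimal profiles outside $\m C$.
\end{proof}

A \emph{script} is a word over the four letters $[$, $]$, $\bullet$ and $\#$ in which the number of open brackets always lies in $[0,b]$ and is positive at every $\bullet$. Brackets may remain open at the end. Each $\bullet$ \emph{belongs} to the innermost bracket open at its position.

A script ending in $\#$ splits into blocks, each terminated by its only $\#$. The profile of the script has these blocks as vertices. It has the edge $(i,j)$, $i<j$, if a $\bullet$ in block $i$ belongs to a bracket closed in block $j$.

\begin{lem}\label{lem:dfa}
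There is a complete deterministic finite automaton $\m A_{\m C}$ that accepts exactly the scripts that end in $\#$ and have their profile in $\m C$.
\end{lem}

\begin{proof}
The nesting depth is at most $b$. So a finite automaton can recognize scripts, and can check that a marked $\bullet$ belongs to the bracket closed at a marked position. These properties are therefore definable in monadic second-order logic.

A fixed profile $G$ with $m$ vertices is a minor of the profile of a script if and only if the blocks can be grouped into $m$ nonempty consecutive parts such that, for each edge $(i,j)$ of $G$, some $\bullet$ of part $i$ belongs to a bracket closed in part $j$. This is definable too. The claim follows from Lemma~\ref{lem:obstructions} and the equivalence of monadic second-order logic and finite automata on words \cite{Buc60}.
\end{proof}

The automaton $\m A_{\m C}$ does not depend on $\m M$.

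\subsection{From the DCPS $\m M$ to the system $\m S$}
For all $p,p',r,r'\in P$ we compute three finite sets.
\begin{itemize}
\item $\op{Bal}(p,p')$ represents the yields of the inner paths from $p$ to $p'$ that push $\epsilon$.
\item $\op{Free}(p,p')$ represents the yields of the inner paths from $p$ to $p'$ that push some word.
\item $\op{Pair}(p,p',r,r')$ represents the pairs formed by the yield of an inner path from $p$ to $p'$ that pushes some word $w$, and the yield of an inner path from $r$ to $r'$ that pops the same $w$.
\end{itemize}
Each represented set is the Parikh image of the language of a pushdown automaton of polynomial size. For $\op{Pair}$, this automaton runs from $p$ to $p'$, jumps to $r$, runs to $r'$ using a second copy of the labels, and accepts with empty pushdown. By Lemma~\ref{lem:rep}, all the sets are computable in exponential time. Their finite entries are bounded by some $H\le2^{\mathrm{poly}(n)}$.

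The idea of $\m S$ is as follows. When a thread pushes a word that a later context $j$ will pop, we guess the popping path at once and forget the word. All paths guessed for the same $j$ will be executed one after the other. It is therefore enough to keep the two ends of their concatenation and its total yield. By Lemma~\ref{lem:fans}, at most $b$ contexts $j$ are awaited at any time.

A \emph{slot} is a triple $(r,r',\by)\in P\times P\times\N_\omega^\Gamma$. A \emph{record} consists of a control state in $P\cup\Gamma$, a state of $\m A_{\m C}$, and a stack of at most $b$ slots. A configuration of $\m S$ is a triple $(\eta,\bz,R)$, where:
\begin{itemize}
\item $\eta$ is a global state, or a record with control state in $P$ (the \emph{active} record);
\item $\bz\in\N_\omega^\Gamma$ counts the threads that have not been started;
\item $R$ is a finite multiset of records with control states in $\Gamma$.
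\end{itemize}
Initially $\eta=q_0$, $\bz$ is the unit vector of $\gamma_0$, and $R$ is empty. A configuration is \emph{final} if $\eta\in F$.

When $\eta$ is a global state $q$, there are two moves.
\begin{itemize}
\item \emph{Start:} If $\bz(\gamma)\ge1$, decrement it. Add to $R$ a record with control state $\gamma$, the initial state of $\m A_{\m C}$, and no slot.
\item \emph{Resume:} Remove a record from $R$, apply an entry at $q$ to its control state, and make it active.
\end{itemize}
When $\eta$ is a record with control state $p$, there are five moves. The last four also feed the indicated letter to the record's copy of $\m A_{\m C}$.
\begin{itemize}
\item \emph{Local:} Choose $\bx\in\op{Bal}(p,p')$. If the record has no slot, $\bx\in\op{Free}(p,p')$ is also allowed. Go to $p'$ and add $\bx$ to $\bz$.
\item \emph{Open} (letter $[$): If there are fewer than $b$ slots, put a slot $(r,r,\mathbf 0)$ on top, for any $r\in P$.
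\item \emph{Deposit} (letter $\bullet$): If the top slot is $(r,r',\by)$, choose $(\bx,\bx')\in\op{Pair}(p,p',r'',r)$. Go to $p'$, add $\bx$ to $\bz$, and replace the slot by $(r'',r',\by+\bx')$.
\item \emph{Close} (letter $]$): If the top slot is $(p,r',\by)$, remove it, go to $r'$, and add $\by$ to $\bz$.
\item \emph{Leave} (letter $\#$): This move requires $p=(q,\gamma,\op{out})$, and that $\m A_{\m C}$ accept after reading $\#$. Put the record in $R$ with control state $\gamma$, and set $\eta=q$.
\end{itemize}

\begin{lem}\label{lem:sim}
Some $\m C$-computation of $\m M$ ends in $F$ if and only if $\m S$ can reach a final configuration. If these conditions hold and $\op{In}_{b+1}\notin\m C$, then $\m S$ can do so with at most $b$ deposits into each slot.
\end{lem}

Appendix~\ref{app:sim} contains the proof.

\subsection{From the system $\m S$ to a VASS when a fan-in is excluded}

\begin{prop}\label{prop:2exp}
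If $\m C$ excludes some fan-in and some fan-out, then SR$[\m C]$ is in 2EXPSPACE.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:sim}, we may restrict $\m S$ to slots whose entries lie in $[0,bH]\cup\{\omega\}$. There are then $2^{\mathrm{poly}(n)}$ records. The restricted system is simulated by a VASS with one counter for each record and one for each $\gamma\in\Gamma$. Its control state holds $\eta$ and the set of symbols $\gamma$ with $\bz(\gamma)=\omega$; for these symbols, Start decrements nothing. Adding a vector to $\bz$ takes at most $bH$ steps. This VASS is computable in exponential time, and Theorem~\ref{thm:rackoff} applies.
\end{proof}

\subsection{Short runs of the system $\m S$}
In general the vectors in the slots are unbounded. However, the only test on vectors is the condition $\bz(\gamma)\ge1$ of Start. We exploit this by an induction on the number of finite entries of $\bz$.

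We extend $\cdot\wedge K$ to records by applying it to the vector of each slot, and to multisets of records elementwise. It leaves global states unchanged.

\begin{lem}\label{lem:cap}
Suppose that a final configuration is reachable from $(\eta_1,\bz_1,R_1)$ in at most $K$ moves. Then there is a multiset $R'\le R_1$ of at most $K$ records such that the same holds for every configuration $(\eta_2,\bz_2,R_2)$ with
\[
\eta_2\wedge K=\eta_1\wedge K,\qquad \bz_2\wedge K=\bz_1\wedge K,\qquad R_2\wedge K\ge R'\wedge K .
\]
\end{lem}

\begin{proof}
Let $R'$ consist of the records of $R_1$ that the run resumes. Replay the same moves from the second configuration. After $t$ moves, corresponding slot vectors agree under $\cdot\wedge K$, and the two vectors $\bz$ agree under $\cdot\wedge(K-t)$. This holds because a move only adds vectors or decrements one entry of $\bz$. For $t<K$ the test of Start therefore has the same outcome in both runs.
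\end{proof}

For $i\in[0,|\Gamma|]$, consider all configurations, reachable or not, in which $\bz$ has at most $i$ finite entries and from which a final configuration is reachable. Let $\ell_i\ge1$ be the least bound such that each of them reaches a final configuration in at most $\ell_i$ moves. Put $\ell_{-1}=1$. The next lemma shows inductively that these bounds are finite.

\begin{lem}\label{lem:short}
There is a polynomial $g$, depending only on $\m C$, such that for all $i\in[0,|\Gamma|]$,
\[
\ell_i\le K+2^{2^{D^2}},\qquad\text{where } K=\ell_{i-1}\text{ and }D=(K+1)^{g(n)} .
\]
\end{lem}

\begin{proof}
Let $\rho$ be a run from a configuration $c$ to a final configuration. Let $I$ be the set of symbols at which the vector $\bz$ of $c$ is finite, and assume $|I|\le i$. Entries outside $I$ remain $\omega$ in every run from $c$. Call a configuration \emph{small} if $\bz(\gamma)<K$ for all $\gamma\in I$. Let $c_1=(\eta_1,\bz_1,R_1)$ be the first configuration of $\rho$ that is final or not small.

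We claim that a final configuration is reachable from $c_1$ in at most $K$ moves. This is clear if $c_1$ is final. Otherwise $\bz_1(\gamma)\ge K$ for some $\gamma\in I$. Replace this entry by $\omega$. The rest of $\rho$ can still be executed, and at most $i-1$ entries are now finite. So the modified configuration reaches a final one in at most $K$ moves. By Lemma~\ref{lem:cap}, so does $c_1$. Let $R'\le R_1$ be the multiset that Lemma~\ref{lem:cap} gives for $c_1$.

We now shorten the part of $\rho$ before $c_1$, using a VASS $\m V$. Its control state holds $\eta\wedge K$ and the restriction of $\bz\wedge K$ to $I$. Its counters hold the multiset $R\wedge K$. When all stored entries of $\bz$ are below $K$, they are exact. In such a control state, $\m V$ performs the moves of $\m S$, treating the entries outside $I$ as $\omega$ and applying $\cdot\wedge K$ to each sum. In the other control states it performs no move of $\m S$. Each move changes each counter by at most one. Since $(\bx+\by)\wedge K$ is determined by $\bx\wedge K$ and $\by\wedge K$, the runs of $\m V$ from the image of $c$ are exactly the images of the runs of $\m S$ from $c$ in which all configurations, except possibly the last, are small.

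Add to $\m V$ a chain of at most $K+1$ transitions. It starts in the control state of the image of $c_1$, subtracts $R'\wedge K$ from the counters, and ends in a new control state. The prefix of $\rho$ up to $c_1$ shows that this state is reachable.

The number of records with entries in $[0,K]$ is at most
\[
|P\cup\Gamma|\cdot|\m A_{\m C}|\cdot(b+1)\cdot\bigl(|P|^2(K+1)^{|\Gamma|}\bigr)^b .
\]
For a suitable $g$, the VASS $\m V$ therefore has at most $D$ control states and counters in total. By Theorem~\ref{thm:rackoff}, it reaches the new state in at most $2^{2^{D^2}}$ steps. The part of this run before the chain lifts to a run of $\m S$ from $c$ to a configuration that satisfies the three conditions of Lemma~\ref{lem:cap}. At most $K$ further moves lead to a final configuration.
\end{proof}

\begin{prop}\label{prop:tower}
If $\m C$ excludes some fan-out, then SR$[\m C]$ is decidable in time $\tow(O(n))$.
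\end{prop}

\begin{proof}
Each application of Lemma~\ref{lem:short} adds a constant number of exponentials to $\max(K,n)$. Hence $\ell_{|\Gamma|}\le\tow(O(n))$. The system $\m S$ is finitely branching, and its runs of at most this length can be enumerated in time elementary in $\ell_{|\Gamma|}+n$. Lemma~\ref{lem:sim} completes the proof.
\end{proof}

\subsection{From policies without edges to the policy $\op{Ctx}_0$}

\begin{prop}\label{prop:exp}
If no profile of $\m C$ has an edge, then SR$[\m C]$ is in EXPSPACE.
\end{prop}

\begin{proof}
The policy consists of all edgeless profiles, or of those with at most $m$ vertices for some $m$. A profile is edgeless exactly when the inner path of every context can be executed from the empty pushdown. So only the top symbol has to be passed from one context to the next.

Build a DCPS $\m M'$ in which a thread simulates one context of $\m M$ from a stack of one symbol, and blocks if its stack becomes empty. If the context ends with top symbol $\gamma$, the thread creates a successor with stack $\gamma$ and is then interrupted. If there is a bound $m$, the symbol of the successor also records the number of contexts simulated so far, and cannot be resumed once this number is $m$. Gluing each thread to its successor turns the $\op{Ctx}_0$-computations of $\m M'$ into the $\m C$-computations of $\m M$. Now apply Theorem~\ref{thm:known}.
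\end{proof}

\section{Lower bounds for the SR$[\m C]$ problem}

\begin{thm}\label{thm:lower}
For every policy $\m C$, the problem SR$[\m C]$ is EXPSPACE-hard. It is 2EXPSPACE-hard if some profile of $\m C$ has an edge, TOWER-hard if $\m C$ contains all fan-ins, and undecidable if $\m C$ contains all fan-outs.
\end{thm}

The first two claims follow from known results. The other two are Propositions~\ref{prop:undec} and~\ref{prop:towerhard}.

\subsection{From context bounds to policies}

\begin{lem}\label{lem:count}
If $\op{Ctx}_k\subseteq\m C$, then SR$[\op{Ctx}_k]$ and BSR$[k]$ reduce to SR$[\m C]$ in polynomial time.
\end{lem}

\begin{proof}
Normalize the DCPS and give each thread a number in $[0,k+1]$. This number is kept in the global state while the thread is active, and is attached to its top symbol while it is pending. Split each interruption into its stack operation and an interruption that attaches the incremented number. Allow no resumption at number $k+1$. The initial thread gets number $0$. A created thread gets $0$ in the case of SR$[\op{Ctx}_k]$, and the number of its creator plus one in the case of BSR$[k]$. The new DCPS simulates exactly the required computations, and all its profiles lie in $\op{Ctx}_k$.
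\end{proof}

Every policy contains $\op{Ctx}_0$, and every policy with an edge contains $\op{Ctx}_1$. With Theorem~\ref{thm:known}, this proves the first two claims of Theorem~\ref{thm:lower}.

\subsection{From counter machines to fan-outs}\label{sec:undec}
A \emph{program} is a finite graph with an initial and a final location, whose edges are labelled by instructions. It \emph{halts} if some execution reaches the final location. We write $(A)^*$ for a nondeterministic number of repetitions of $A$. A \emph{counter machine} is a program that increments, decrements and tests for zero counters that are initially zero. Failed tests and decrements of zero block. Halting is undecidable with two counters \cite{Min67}.

Our DCPSs keep the location of a program in their global state. They implement the following instructions from a location $s$ to a location $s'$, with fresh intermediate states $t,t'$ for each occurrence.
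\begin{itemize}
\item $\op{inc}(x)$ lets the initial thread create a thread with stack $x$. The rules are $s\mapsto t\vtl\gamma_0$, $\co t,\gamma_0\cf\to\co t',\gamma_0\cf\vtr x$ and $\co t',\gamma_0\cf\mapsto\co s',\gamma_0\cf$.
\item $\op{rew}(\gamma,u)$ rewrites the top symbol of some pending thread. The rules are $s\mapsto t\vtl\gamma$ and $\co t,\gamma\cf\mapsto\co s',u\cf$.
\item $\op{dec}(x)$ is $\op{rew}(x,\epsilon)$, and $\op{skip}$ is $\op{rew}(\gamma_0,\gamma_0)$.
\end{itemize}
If $x$ is only created and removed in this way, we call the threads with stack $x$ \emph{tokens} and write $|x|$ for their number. The initial thread and the tokens make no calls. Their profiles are edgeless, and hence are minors of fans of either kind.

\begin{prop}\label{prop:undec}
If $\m C$ contains all fan-outs, then SR$[\m C]$ is undecidable.
\end{prop}

\begin{proof}
We simulate a machine with two counters. For counter $i$ we use tokens $a_i$ and $c_i$, and a \emph{lender}, which is a thread with a stack of the form $e_i^m g_i$. The instruction $\op{lend}_i$ performs $\op{inc}(g_i)$ and then runs the new thread with the rules
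\[
s\mapsto t\vtl g_i,\qquad
\co t,\sigma\cf\to\co t,e_i\sigma\cf\vtr a_i,\qquad
\co t,\sigma\cf\mapsto\co s',\sigma\cf
\qquad(\sigma\in\{e_i,g_i\}).
\]
For an arbitrary $m$, it thus produces a lender with stack $e_i^mg_i$ and $m$ tokens $a_i$. The simulation begins with $\op{lend}_1;\op{lend}_2$ and translates instructions as follows:
\[
\begin{array}{ll}
\text{increment counter } i: & \op{dec}(a_i);\ \op{inc}(c_i)\\
\text{decrement counter } i: & \op{dec}(c_i);\ \op{inc}(a_i)\\
\text{test counter } i \text{ for zero}: & \bigl(\op{dec}(a_i);\ \op{rew}(e_i,\epsilon)\bigr)^*;\ \op{rew}(g_i,\epsilon);\ \op{lend}_i .
\end{array}
\]
Between simulated instructions, exactly one lender of counter $i$ has a nonempty stack $e_i^mg_i$. Moreover $|a_i|+|c_i|=m$, and $|c_i|$ is the value of the counter. The loop of the test preserves the equation, and $\op{rew}(g_i,\epsilon)$ requires $m=0$. So the test can be completed if and only if $|c_i|=0$.

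Hence, if the DCPS reaches the final location, the machine halts. Conversely, a halting execution is simulated by always lending more tokens than its largest counter value.

A lender makes all its calls in its first context, so its profile is a minor of a fan-out. Every computation of this DCPS is therefore a $\m C$-computation.
\end{proof}

\subsection{From bounded counter machines to box programs}
We start from the following TOWER-hard problem \cite{Sch16}: given a counter machine and $h$ in unary, does the machine have a halting execution in which all values stay below $\tow(h)$?

A \emph{box program} is executed with a parameter $N\ge2$, its \emph{range}. Besides $\op{skip}$, it has instructions for three kinds of storage, all initially zero or empty.
\begin{itemize}
\item \emph{Counters} $x$ take values in $\N$. They have the instructions $\op{inc}(x)$ and $\op{dec}(x)$, and no test.
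\item \emph{Registers} $X$ take values in $[0,N-1]$. They have the instructions $X\pp$ and $X\mm$, and the tests $X=0$ and $X=\max$, where $\max$ stands for $N-1$.
\item \emph{Boxes} each carry a label and a multiset of counter names. The instruction $\op{new}(\lambda)$ creates an empty box labelled $\lambda$. The other three instructions choose some box labelled $\lambda$. The instruction $\op{put}(\lambda,x)$ adds $x$ to it, and $\op{relabel}(\lambda,\lambda')$ changes its label. The instruction $\op{spill}(\lambda)$ destroys it and adds its content to the counters.
\end{itemize}
An instruction that cannot be carried out blocks. The problem above asks whether a box program that uses only registers halts with range $\tow(h)$.

\begin{lem}\label{lem:compress}
There is a constant $\kappa$ with the following property. From a box program $\Pi$ one can compute a box program $\Pi'$, with at most $\kappa$ times as many instructions, such that for every $N\ge2$, $\Pi$ halts with range $2^N$ if and only if $\Pi'$ halts with range $N$.
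\end{lem}

\begin{proof}
The program $\Pi'$ keeps the counter and box instructions of $\Pi$. It has two new counters $u,v$, a new label $o$, and new labels $(X,0)$ and $(X,1)$ for each register $X$ of $\Pi$. Its only registers are $I$ and $J$.

The value $\sum_{j<N}\beta_j2^j$ of $X$ is stored in $N$ boxes. Box number $j$ has label $(X,\beta_j)$ and contains $j$ copies of $u$ and $N-1-j$ copies of $v$. Between simulated instructions, $u=v=I=J=0$ and no box is labelled $o$.

Define the macro $\op{split}(A,B)$ as
\[
\begin{array}{l}
(I\mm;\,J\pp;\,A)^*;\ I=0;\ (J\mm;\,I\pp)^*;\ J=0;\\
(I\pp;\,J\pp;\,B)^*;\ I=\max;\ (J\mm;\,I\mm)^*;\ J=0 .
\end{array}
\]
Suppose it starts with $I=i$ and $J=0$. A complete execution performs $A$ exactly $i$ times and $B$ exactly $N-1-i$ times, and restores $I$ and $J$. Next define
\begin{align*}
\op{write}(X,\beta)&=\op{new}(o);\ \op{split}(\op{put}(o,u),\op{put}(o,v));\ \op{relabel}(o,(X,\beta)),\\
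\op{take}(X,\beta)&=\op{spill}((X,\beta));\ \op{split}(\op{dec}(u),\op{dec}(v)),\\
\op{set}(X,\beta,\beta')&=\op{take}(X,\beta);\ \op{write}(X,\beta').
\end{align*}
The macro $\op{write}$ creates box number $i$. If $\op{take}$ spills box number $j$, it can be completed exactly when $j\ge i$ and $N-1-j\ge N-1-i$, that is, when $j=i$. It then leaves $u=v=0$. Hence $\op{set}(X,\beta,\beta')$ can be completed if and only if bit $i$ of $X$ is $\beta$, and its only effect is to set this bit to $\beta'$.

Let $\op{reset}$ be $(I\mm)^*;\,I=0$, and let $\op{all}(A)$ be $A;\,(I\pp;A)^*;\,I=\max;\,\op{reset}$. The program $\Pi'$ begins with $\op{all}(\op{write}(X,0))$ for each $X$. It translates the register instructions of $\Pi$ by binary arithmetic:
\[
\begin{array}{ll}
X=0: & \op{all}(\op{set}(X,0,0))\\
X=\max: & \op{all}(\op{set}(X,1,1))\\
X\pp: & (\op{set}(X,1,0);\,I\pp)^*;\ \op{set}(X,0,1);\ \op{reset}\\
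X\mm: & (\op{set}(X,0,1);\,I\pp)^*;\ \op{set}(X,1,0);\ \op{reset}.
\end{array}
\]
Each translation can be completed exactly when the original instruction is enabled with range $2^N$. It then produces the encoding of the new value and restores the invariant. All macros have constant size, and $\Pi$ has no more registers than instructions.
\end{proof}

\subsection{From box programs to fan-ins}

\begin{prop}\label{prop:towerhard}
If $\m C$ contains all fan-ins, then SR$[\m C]$ is TOWER-hard.
\end{prop}

\begin{proof}
Applying Lemma~\ref{lem:compress} $h$ times lowers the range from $\tow(h)$ to $2$ and multiplies the size by at most $\kappa^h$. A register of range $2$ can be replaced by two counters whose sum is $1$. In elementary time we thus obtain a box program without registers.

We implement it by a DCPS with the instructions of Section~\ref{sec:undec}. Counters are numbers of tokens. A box with label $\lambda$ and content $x_1,\dots,x_m$ is a pending thread with stack $\lambda\,\hat x_1\cdots\hat x_m\,g$, where $g$ and the $\hat x$ are new symbols.
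\begin{itemize}
\item $\op{new}(\lambda)$ is $\op{inc}(g);\ \op{rew}(g,\lambda g)$.
\item $\op{put}(\lambda,x)$ is $\op{rew}(\lambda,\lambda\hat x)$, and $\op{relabel}(\lambda,\lambda')$ is $\op{rew}(\lambda,\lambda')$.
\item $\op{spill}(\lambda)$ has the rules $s\mapsto t\vtl\lambda$ and $\co t,\lambda\cf\to\co t,\epsilon\cf\vtr\epsilon$, the rule $\co t,\hat x\cf\to\co t,\epsilon\cf\vtr x$ for every counter $x$, and the rule $\co t,g\cf\mapsto\co s',\epsilon\cf$.
\end{itemize}
This simulation is exact. A thread that represents a box performs returns only in its last context, so its profile is a minor of a fan-in. Every computation of the DCPS is therefore a $\m C$-computation.
\end{proof}

\section{The SSR$[k]$ problem for DCPSs}

\begin{thm}\label{thm:ssr}
The problem SSR$[k]$ for DCPSs is in NP, even when $k$ is part of the input in unary. It is NP-complete for every fixed $k\ge1$.
\end{thm}

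For hardness we reduce from the Hamiltonian path problem. In its first context, the initial thread creates one token for each vertex of a graph with $m$ vertices, and it is never resumed. The global state then follows a path with $m$ vertices, performing $\op{dec}(v)$ at each visited vertex $v$. All these later contexts have switch number $1$.

For the upper bound, we use the fact that contexts with the same switch number interact only through the global state. We generate the behaviors of all threads with one grammar, generate the schedule with a finite automaton, and compare the two only by counting. Let $\m M$ be normalized. The \emph{type} of a context is $(q,j,q')$ if it enters at $q$, has switch number $j$, and exits at $q'$.

\medskip\noindent
\textbf{From the DCPS $\m M$ to the grammar $\m G$:}
For $\gamma\in\Gamma$ and $i\in[0,k+1]$, take a symbol $X_{\gamma,i}$. Let $L_{\gamma,i}$ be the language produced by the following pushdown automaton. It runs the automaton of Section~\ref{sec:thread} from state $\gamma$ with empty pushdown, and keeps a number $j$, initially $i$.
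\begin{itemize}
\item An entry at $q$ is allowed if $j\le k$. The automaton remembers $q$.
\item An inner transition labelled $\alpha\in\Gamma$ outputs $X_{\alpha,j+1}$.
\item An exit at $q'$ outputs $(q,j,q')$ and increments $j$.
\end{itemize}
It accepts whenever the thread is pending, and in particular at the start.

Convert each $L_{\gamma,i}$ into a grammar with its own nonterminals, and add a rule from $X_{\gamma,i}$ to the start symbol of that grammar. The union $\m G$ of these grammars, with start symbol $X_{\gamma_0,0}$, has polynomial size. Its terminals are the types.

\medskip\noindent
\textbf{The automaton $\m B$ of schedules:}
The states of $\m B$ are the pairs in $Q\times[0,k]$. The initial state is $(q_0,0)$, and the final states form $F\times[0,k]$. For $i\le j$, the type $(q,j,q')$ leads from $(q,i)$ to $(q',j)$.

\begin{lem}\label{lem:ssr}
Some $k$-stratified computation of $\m M$ ends in $F$ if and only if
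\[
\mathit{Parikh}(L(\m G))\cap\mathit{Parikh}(L(\m B))\ne\emptyset .
\]
\end{lem}

\begin{proof}
Take such a computation. The types of its contexts, in chronological order, form a word of $L(\m B)$. Expanding the symbol of each thread according to the steps of that thread gives a word of $L(\m G)$ with one letter per context. The two words have the same Parikh image.

Conversely, let $w\in L(\m G)$ and $w'\in L(\m B)$ have the same Parikh image. A derivation of $w$ describes a finite tree of threads, each with an executable sequence of contexts. These contexts correspond bijectively to the letters of $w$. Match them with the positions of $w'$ by any bijection that preserves types, and execute them in the order of $w'$.

By the definition of $\m B$, the first context enters at $q_0$, each later one enters at the state where the previous one exits, and the last state is in $F$. Switch numbers never decrease along $w'$, so every context comes after its parent. When its turn comes, its thread has therefore been created and has executed exactly its earlier contexts. The thread thus has the stack prescribed by the derivation. The result is a $k$-stratified computation.
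\end{proof}

By Theorem~\ref{thm:parikh}, the condition of Lemma~\ref{lem:ssr} is expressed by an existential Presburger formula of polynomial size. This proves Theorem~\ref{thm:ssr}.

\section{Conclusion}

Decidability for recursive programs with dynamic thread creation does not require a bound on the context switches of each thread. Among policies, the necessary and sufficient condition is a bound on the number of future contexts in which the current stack content is popped. If the number of past contexts that pushed this popped content is bounded too, the 2EXPSPACE bound of context-bounded analysis is retained. For stratified computations, recursive threads have the same complexity as finite-state ones.

Theorem~\ref{thm:main} treats the policy as fixed, and its algorithm uses the finite set of excluded minors of the policy. It does not cover restrictions that relate different threads, such as the thread pools of \cite{BMTZ22}. We also leave open whether the liveness results of \cite{BMTZ21} extend to all policies that exclude a fan-out. Our construction forgets created threads, which does not preserve fairness.

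\appendix

\section{The proof of Lemma~\ref{lem:sim}}\label{app:sim}

Throughout, we view the steps of a thread as a path of the automaton of Section~\ref{sec:thread}.

\subsection{From a run of $\m S$ to a computation of $\m M$}
Take a run of $\m S$ with $L$ moves from the initial to a final configuration. By (R2), for each Local move with vector $\bx$ we can choose an inner path of the corresponding kind with yield at least $\bx\wedge L$. For each Deposit with vectors $(\bx,\bx')$, we choose a word $w'$, a path $\pi$ from $p$ to $p'$ that pushes $w'$, and a path $\theta'$ from $r''$ to $r$ that pops $w'$. Their yields are at least $\bx\wedge L$ and $\bx'\wedge L$, respectively.

We build a computation move by move, assigning a distinct thread to each record. After $t$ moves, the following invariant holds.
\begin{enumerate}
\item Each record has the control state of its thread. The thread of the active record is the one being executed. If $\eta\in Q$, then $\eta$ is the global state and no thread is active.
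\item Each slot $(r,r',\by)$ is associated with a word $w$ and a path $\theta$ from $r$ to $r'$ that pops $w$ and has yield at least $\by\wedge L$.
\item If the slots of a record have the words $w_m,\dots,w_1$ from top to bottom, then the pushdown of its thread is $w_m\cdots w_1w_0$ for some word $w_0$.
\item For each $\gamma$, at least $\min(\bz(\gamma),L-t)$ threads with stack $\gamma$ exist that have not been assigned to a record.
\end{enumerate}
The moves are realized as follows.
\begin{itemize}
\item Start assigns an unassigned thread, which exists by (4).
\item Resume and Leave execute the entry and the exit.
\item Local executes its chosen path. This leaves the pushdown unchanged or, if there is no slot, extends $w_0$.
\item Open associates the empty word and the empty path with the new slot.
\item Deposit executes $\pi$, and replaces the pair $(w,\theta)$ of the top slot by $(w'w,\theta'\theta)$.
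\item Close executes the path $\theta$ of the top slot. This is possible by (1)--(3).
\end{itemize}
Items (1)--(3) are preserved by construction. Item (4) is preserved because Start uses up one thread, and a move that adds a vector $\bx$ to $\bz$ creates at least $\bx\wedge L$ threads. We obtain a computation that ends in $F$.

It remains to check the profiles. The letters fed to $\m A_{\m C}$ by the record of an activated thread form a script with one block per context. This script was accepted at the last Leave, so its profile is in $\m C$. Symbols of $w_0$ are never popped. Hence a symbol that is pushed in one context and popped in a later one is pushed by a Deposit and popped by the Close of the same slot. Every edge of the profile of the thread is therefore an edge of the profile of the script. Since $\m C$ is closed under deleting edges, we have a $\m C$-computation.

\subsection{From a computation of $\m M$ to a run of $\m S$}
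Take a $\m C$-computation that ends in $F$, and an activated thread with profile $G$.

\paragraph{Factorization of the contexts.}
Give an occurrence of a pushdown symbol the \emph{color} $(i,j)$ if it is pushed in context $i$ and popped in context $j>i$. Call it \emph{dead} if it is never popped. The colors are the edges of $G$. By the stack discipline, the symbols of a color $e$ are adjacent and form a word $w_e$. Also, no dead symbol lies above a colored one.

Let $e_1,\dots,e_a$ be the edges that end in $t$, by decreasing left end. Let $f_1,\dots,f_c$ be the edges that start in $t$, by decreasing right end. Context $t$ begins with $w_{e_1}\cdots w_{e_a}$ on top of the pushdown and pops no other older symbol. The symbols that it pushes and leaves on the pushdown are, from the bottom up, some dead symbols and then the words $w_{f_1},\dots,w_{f_c}$.

Cut the inner path of context $t$ just after the last pop of each color $e_i$, and just before the first push of each color $f_i$. This gives a factorization
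\[
\theta_{e_1}\cdots\theta_{e_a}\ \mu_t\ \pi_{f_1}\cdots\pi_{f_c},
\]
where $\theta_e$ pops $w_e$, $\pi_f$ pushes $w_f$, and $\mu_t$ pushes a word of dead symbols. If some edge $(i,j)$ satisfies $i<t<j$, then a colored symbol stays on the pushdown throughout context $t$, so $\mu_t$ pushes $\epsilon$.

For $j\in J_t$, let $\Theta_{t,j}$ be the concatenation of the paths $\theta_{(i,j)}$ with $i\le t$, by decreasing $i$. These paths are consecutive factors of context $j$, so $\Theta_{t,j}$ is a path.

\paragraph{The simulation.}
We simulate the contexts of the computation in their order. Between contexts, $\eta$ is the global state and the following invariant holds.
\begin{enumerate}
\item For each $\gamma$, the entry $\bz(\gamma)$ is at least the number of threads with stack $\gamma$ that have not yet been activated.
\item A thread that has executed $t\ge1$ contexts has a record with the same control state. This record has one slot for each $j\in J_t$, with smaller $j$ nearer the top.
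\item If the slot of $j$ is $(r,r',\by)$, then $\Theta_{t,j}$ leads from $r$ to $r'$ and has yield at most $\by$.
\end{enumerate}
Context $t$ of a thread is simulated by the following moves. All vectors are chosen, by (R1), to dominate the actual yields.
\begin{itemize}
\item Perform Start if $t=1$, and then Resume.
\item If $a>0$, then $t$ is the least element of $J_{t-1}$, so its slot is on top. Moreover $\Theta_{t-1,t}=\theta_{e_1}\cdots\theta_{e_a}$. Perform Close.
\item Perform Local for $\mu_t$. If a slot remains, then some edge $(i,j)$ satisfies $i<t<j$, so a vector of $\op{Bal}$ can be used. Otherwise use $\op{Free}$.
\item Treat $f=f_1,\dots,f_c$ in this order, and write $f=(t,j)$. If $j$ has no slot, perform Open with the last control state of $\theta_f$. Then perform Deposit for the pair $(\pi_f,\theta_f)$.
\item Perform Leave.
\end{itemize}

We check that the deposits are possible and keep the slots ordered. When $f=(t,j)$ is treated, every existing slot belongs to a vertex $j'\ge j$. For slots opened in context $t$, this follows from the order of the $f_i$. For an older slot, there is an edge $(i,j')$ with $i<t<j'$, and $j'<j$ would make it cross $f$. So the slot of $j$ is on top. Its first component is the last control state of $\theta_f$: either the slot has just been opened, or $\theta_f$ immediately precedes $\Theta_{t-1,j}$ in context $j$. The number of slots never exceeds $b$, by Lemma~\ref{lem:fans}.

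Leave is possible as well. The $\bullet$ produced for an edge $(i,j)$ belongs to the bracket of the slot of $j$, which is closed in block $j$. So the first $t$ blocks of the script have as profile the restriction of $G$ to $[1,t]$. This restriction is a minor of $G$: delete the edges that end after $t$, and merge all later vertices into $t$. Hence $\m A_{\m C}$ accepts.

The invariant is restored after each context, and the run ends in a final configuration. Finally, the slot of $j$ receives one deposit for each edge that ends in $j$. If $\op{In}_{b+1}\notin\m C$, there are at most $b$ such edges, by Lemma~\ref{lem:fans}. \qed

\end{document}
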